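\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}
\title{MASSIVE ELECTRODYNAMICS AND THE ABSENCE OF HIDDEN MONOPOLE SYMMETRIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the conserved differential operators, of all orders, for a spinless electron in the field of a Dirac monopole when the photon has a mass $m$. Ignatiev and Joshi showed that the usual first-order angular momentum operators do not exist for a straight string. We first take the classical field of a string of arbitrary shape and find the singularity of the phase acquired along a line which grazes the string. We then use this singularity to classify the operators commuting with the Hamiltonian. If the string is not straight, they are all polynomials in the Hamiltonian, whatever scalar potential and smooth magnetic field are added. If it is straight and its surroundings are axially symmetric, the only further generator is the rotation about the string. The same holds for the Yukawa--Dirac potential of Evans and Singleton. In no case do these operators contain an angular momentum algebra, manifest or hidden. Finally, for the Ignatiev--Joshi field we prove that the massless limit is nevertheless continuous. Bound-state multiplets split at order $m^2\ln(1/m)$, with an explicit coefficient which does not depend on the binding potential.
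\end{abstract}
\maketitle

\section{Introduction}

A photon mass $m$ changes Maxwell's theory very little. Charge is still conserved, static forces acquire the finite range $1/m$, and ordinary observables return to their Maxwell values as $m\to0$.

The Dirac monopole \cite{Dirac} is the place where this smoothness has been in doubt. For $m=0$ an electron in the monopole field has a conserved angular momentum, whose algebra yields the quantization of charge \cite{LWP}. Ignatiev and Joshi \cite{IJ} solved the Proca equations for a monopole with a straight string. They proved that there are then no angular momentum operators under which both the position and the kinetic momentum rotate as vectors. The continuity of the massless limit was left as an open problem.

Other work has led to differing conclusions. It has long been known that the string becomes a physical, confining flux tube \cite{Nambu,BRS,GRWZ}. Goldhaber and Heras \cite{GH} argued that the quantization condition survives for topological reasons. Evans and Singleton \cite{ES} found a different solution, the Dirac potential multiplied by $e^{-mr}$. With Dunia \cite{DES} they proposed it as a correction to Ref.~\cite{IJ}, obtained quantization conditions from the field angular momentum in special configurations, and left open whether the corresponding operator algebra exists.

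Has the symmetry really disappeared, or has it only moved out of sight? The theorem of Ref.~\cite{IJ} does not decide this, since it concerns first-order operators and one field configuration. The more general result of Ref.~\cite{MSW}, that three integrals of angular momentum type force a Coulomb magnetic field, is also of first order.

One might expect something to survive. Monopole systems are a standard source of hidden symmetries of higher order in the momenta \cite{MICZ,MV}, and these often appear only after a suitable scalar potential has been added. We are also free to bend the string.

One might equally expect nothing to survive, because the string singles out a direction. But so does the electric field in the Stark problem, which keeps a hidden integral. Nor can a search order by order settle the matter, since there are magnetic systems whose extra integral has arbitrarily high order \cite{MS}.

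We settle it here for all orders at once. In Section II we describe the classical field of an arbitrary string and find the singularity of its line integrals. In Section III we show that the leading part of any conserved operator must respect this singularity, and deduce the complete list of such operators. In the same section we prove the continuity of the massless limit and compute the size of the symmetry breaking. The meaning and the limits of these results are discussed in Section IV.

Two ideas in the proof are borrowed. Testing a would-be integral by integrating along unperturbed trajectories goes back to Poincar\'e (see \cite{Kozlov}). That singularities of a Hamiltonian restrict the leading symbols of commuting operators is known for inverse-square potentials on hyperplanes \cite{Taniguchi}. As far as we know, both theorems below are new.

\section{Classical Theory}

Put the monopole at the origin.\footnote{Units are rationalized, with $\hbar=c=1$. The monopole emits the flux $g$, so the Dirac condition reads $eg\in2\pi\mathbb Z$. ``Smooth'' means $C^\infty$.} Its string $\Gamma$ is a curve $\bm y(s)$ without self-intersections, smooth up to its ends. Here $s$ is the arc length, $\bm y(0)=0$, and $\bm t=\bm y'$ is the tangent. The string either ends on an antimonopole or runs to infinity with $\int e^{-m|\bm y|}ds<\infty$. It carries a flux $g(s)$ towards the monopole, with $g(0)=g$. The static equations are
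\begin{equation}
\nabla\times\bm A=\bm B+\bm S,\qquad \nabla\times\bm B=-m^2\bm A,\qquad \nabla\cdot\bm A=0,
\end{equation}
where
\begin{equation}
\bm S(\bm r)=-\int g(s)\,\bm t(s)\,\delta^3(\bm r-\bm y(s))\,ds .
\end{equation}
They give $(-\triangle+m^2)\bm A=\nabla\times\bm S$. The only tempered solution is, as in Ref.~\cite{Nambu},
\begin{equation}\label{sol}
\bm A=\nabla\times(G*\bm S),\qquad \bm B=\nabla(G*\nabla\cdot\bm S)-m^2G*\bm S,\qquad G=\frac{e^{-mr}}{4\pi r}.
\end{equation}
Both fields are smooth off $\Gamma$. We shall treat two types of solution.

\begin{enumerate}
\item \emph{Type C}: the flux is constant, $g(s)=g$, and $\Gamma$ is arbitrary. Take $\Gamma$ to be the negative $z$-axis for a moment, and let $A^D_\varphi=g\tan(\theta/2)/4\pi r$ be the Dirac potential. Since $-\triangle\bm A^D=\nabla\times\bm S$, the difference $\bm A'=\bm A-\bm A^D$ obeys $(\triangle-m^2)\bm A'=m^2\bm A^D$. This is the equation defining the solution of Ref.~\cite{IJ}.

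For any $\Gamma$, the field near the origin consists of $-g\nabla G$, of $gm^2\int G(\bm r-\bm y)\,\bm t\,ds$, and of a smooth term due to the antimonopole, if there is one. Hence near the origin
\begin{equation}\label{near}
\bm B=\frac{g\,\bm r}{4\pi r^3}+O\big(1+|\ln{\rm dist}(\bm r,\Gamma)|\big).
\end{equation}

\item \emph{Type Y}: $\Gamma$ is the negative $z$-axis and $g(s)=ge^{-ms}$. Let $\rho=r\sin\theta$ and $R^2=\rho^2+(z+s)^2$. The substitution $x=R+z+s$ gives
\begin{equation}
A_\varphi=-\frac{g}{4\pi}\,\partial_\rho\int_0^\infty\frac{e^{-m(s+R)}}{R}\,ds
=-\frac{ge^{mz}}{4\pi}\,\partial_\rho\int_{r+z}^\infty\frac{e^{-mx}}{x}\,dx=e^{-mr}A^D_\varphi .
\end{equation}
This is the Yukawa--Dirac potential of Refs.~\cite{ES,DES}. So the two competing potentials both solve the equations off the string. They differ in their sources: because $\nabla\cdot\bm B=-\nabla\cdot\bm S$, type Y has an additional magnetic charge $-g$ spread along the string.
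\end{enumerate}

We shall probe these fields with straight lines passing close to the string, and for this we need coordinates on the space of oriented lines. Call a pair $(s,\bm\omega)$ a \emph{crossing} if $\bm y(s)$ is an interior point of $\Gamma$ and $\bm\omega\neq\pm\bm t(s)$ is a unit vector. The crossings form a connected set. Choose an orthonormal frame $\bm e_1,\bm e_2$ along the string with $\bm e_1\times\bm e_2=\bm t$ and $\bm e_i'$ parallel to $\bm t$. Write
\begin{equation}
\bm\omega=\tau\bm t+\sqrt{1-\tau^2}\,(\bm e_1\cos\alpha+\bm e_2\sin\alpha),\qquad
\bm\nu=\frac{\bm t\times\bm\omega}{|\bm t\times\bm\omega|}=-\bm e_1\sin\alpha+\bm e_2\cos\alpha .
\end{equation}
To $(s,\tau,\alpha,\sigma)$ we assign the line with direction $\bm\omega$ through the point $\bm r=\bm y(s)+\sigma\bm\nu$. For small $\sigma$ these are local coordinates. In the plane perpendicular to $\bm\omega$, $\sigma$ is the signed distance of the line from the projected string.

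Using $\partial_s\bm\nu=-(\bm\nu\cdot\bm t')\bm t$ we find
\begin{equation}\label{coords}
\bm\omega\cdot d\bm r=u\,ds+\ell\,d\alpha,\qquad u=\tau(1-\sigma\,\bm\nu\cdot\bm t'),\qquad \ell=-\sigma\sqrt{1-\tau^2}.
\end{equation}
The space of lines is the surface $|\bm p|=1$ of phase space divided by the free motion, and Eq.~(\ref{coords}) says that $(s,u)$ and $(\alpha,\ell)$ are canonical pairs on it. Thus for functions $f(\bm r,\bm p)$ and $h(\bm r,\bm p)$ conserved by the free motion, the ordinary Poisson bracket at $|\bm p|=1$ is
\begin{equation}\label{pb}
\{f,h\}=f_sh_u-f_uh_s+f_\alpha h_\ell-f_\ell h_\alpha ,
\end{equation}
where subscripts denote derivatives. For a straight string with direction $\bm n$ we have $u=\tau$ and $\ell=\bm n\cdot(\bm r\times\bm\omega)$.

Now fix a crossing $(s_0,\bm\omega_0)$. Let $\chi(s)$ be a smooth cutoff equal to 1 near $s_0$. We take its support so short that this piece of string projects onto a simple smooth arc along every $\bm\omega$ near $\bm\omega_0$. Let $\bm A_\chi$ be given by Eq.~(\ref{sol}) with $g(s)$ replaced by $\chi(s)g(s)$. It decays exponentially together with its derivatives, and $\bm A-\bm A_\chi$ is smooth near $\bm y(s_0)$. Consider the phase
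\begin{equation}
\Phi(\bm b,\bm\omega)=\int_{-\infty}^\infty\bm\omega\cdot\bm A_\chi(\bm b+\lambda\bm\omega)\,d\lambda,\qquad \bm b\perp\bm\omega .
\end{equation}
How does it behave when the line sweeps through the string?

Integrate the equation for $\bm A_\chi$ along $\bm\omega$. Since $|\bm t\times\bm\omega|\,ds$ is the length element of the projected arc, the result is the two-dimensional equation
\begin{equation}\label{2d}
(-\triangle_b+m^2)\Phi=-\nabla_b\cdot\big(\chi(s) g(s)\,\bm\nu\,\delta(\sigma)\big).
\end{equation}
For any smooth $\Psi$, with $\Theta$ the step function,
\[
\triangle_b\big(\Theta(\sigma)\Psi\big)=\nabla_b\cdot\big(\Psi\bm\nu\,\delta(\sigma)\big)+\Psi_\sigma\,\delta(\sigma)+\Theta(\sigma)\triangle_b\Psi .
\]
We therefore choose $\Psi$ so that
\begin{equation}\label{cauchy}
\Psi|_{\sigma=0}=g(s),\qquad \Psi_\sigma|_{\sigma=0}=0,\qquad (\triangle_b-m^2)\Psi=O(\sigma^\infty).
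\end{equation}
The Laplacian is $\partial_\sigma^2$ plus terms of lower order in $\partial_\sigma$. Hence Eq.~(\ref{cauchy}) fixes the Taylor coefficients of $\Psi$ in $\sigma$ one after another, as smooth single-valued functions of the crossing. By Borel's lemma there is a smooth $\Psi$ with these coefficients.

Let $\zeta$ be a cutoff in $\bm b$, equal to 1 near the chosen line. Then $\Phi-\zeta\Theta\Psi$ is the convolution of $K_0(m|\bm b|)/2\pi$ with a compactly supported distribution. This distribution depends smoothly on $\bm\omega$. By Eqs.~(\ref{2d}) and (\ref{cauchy}) it is a smooth function of $(\bm b,\bm\omega)$ near the chosen line. The kernel is integrable, and smooth away from the origin, so the convolution is also smooth in $(\bm b,\bm\omega)$ there.

\underline{Conclusion}: near every crossing,
\begin{equation}\label{jump}
\Phi=\Theta(\sigma)\,\Psi+\mbox{a smooth function of the line}.
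\end{equation}

It remains to find the jump $\Psi$. For type C, Eq.~(\ref{cauchy}) gives $\Psi=g\,[1+m^2\sigma^2/2+O(\sigma^3)]$. In canonical coordinates this is
\begin{equation}\label{psiC}
\Psi=g\left[1+c(u)\,\ell^2+\beta(s,u,\alpha)\,\ell^3+O(\ell^4)\right],\qquad c(u)=\frac{m^2}{2(1-u^2)} .
\end{equation}
The curvature of the string first enters through $\beta$. We need to know only that $\beta$ is smooth and periodic in $\alpha$.

For type Y the projected string is straight, with arc length $s\sqrt{1-u^2}$. Equation (\ref{cauchy}) then has the exact solution
\begin{equation}\label{psiY}
\Psi=g\,e^{-ms}\cos m\xi,\qquad \xi=\frac{u\,\ell}{1-u^2}.
\end{equation}
Indeed, the second derivatives along and across the projected string multiply this function by $m^2/(1-u^2)$ and $-m^2u^2/(1-u^2)$, and these add up to $m^2$.

\section{Quantum Mechanics}

We now place a spinless electron of mass $M$ and charge $-e$ in one of these fields. Its Hamiltonian is
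\begin{equation}
H=\frac{\bm D^2}{2M}+V,\qquad \bm D=-i\nabla+e\bm A+e\bm A_{\rm ext}.
\end{equation}
Here $V$ is any real function smooth off $\Gamma$, and $\bm A_{\rm ext}$ is any real vector potential smooth on all of space.

It is useful to keep the massless case in mind. For $m=0$, $\bm A_{\rm ext}=0$ and central $V$, a single monopole admits the conserved operators
\begin{equation}\label{L}
\bm L=\bm r\times\bm D+q\,\frac{\bm r}{r},\qquad q=\frac{eg}{4\pi}.
\end{equation}
They satisfy
\begin{equation}\label{su2}
[L_i,L_j]=i\varepsilon_{ijk}L_k ,
\end{equation}
and the identity $\bm L\cdot\bm r/r=q$ leads to $2q\in\mathbb Z$ \cite{LWP}.

By a \emph{symmetry} we mean a differential operator of finite order, with complex coefficients smooth off $\Gamma$, which commutes with $H$ off $\Gamma$. Its \emph{principal symbol} is its part of highest order, with $-i\nabla$ replaced by $\bm p$.

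\medskip
\underline{Theorem 1}

Let $m>0$ and $eg\ne0$, and let $\bm A$ be of type C or Y.
\begin{enumerate}
\item[(a)] If $\Gamma$ is not straight, every symmetry is a polynomial in $H$.
\item[(b)] If $\Gamma$ is straight, with direction $\bm n$, the principal symbol of every symmetry is a polynomial in $\bm p^2$ and $\bm n\cdot(\bm r\times\bm p)$. If moreover $V$ and $\bm A_{\rm ext}$ are invariant under rotations about $\Gamma$, the symmetries are exactly the polynomials in $H$ and $J=-i\bm n\cdot(\bm r\times\nabla)$.
\item[(c)] For any $\Gamma$, $V$ and $\bm A_{\rm ext}$, three symmetries which satisfy Eq.~(\ref{su2}) are all zero.
\end{enumerate}

A symmetry need not be Hermitian or act on $\bm r$ and $\bm D$ in any prescribed way. Its coefficients may be arbitrarily singular at the string and at infinity. In (c) only conservation is added to Eq.~(\ref{su2}), and some such condition is necessary, because $-i\bm r\times\nabla$ obeys that equation in any field.

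The theorem of Ref.~\cite{IJ} is a special case. The relation $[L_i,r_j]=i\varepsilon_{ijk}r_k$ assumed there makes $L_i-(\bm r\times\bm D)_i$ commute with the coordinates, so that it is a function. The relation $[L_i,D_j]=i\varepsilon_{ijk}D_k$ gives $[L_i,\bm D^2]=0$. All three $(\bm r\times\bm p)_i$ would then be principal symbols of symmetries for $V=0$, contrary to (b).

\medskip
\underline{Proof}

There are five steps. The first two turn the commutation with $H$ into the statement that the principal symbol Poisson-commutes with the jump $\Psi$. The third solves this condition for type Y, and the fourth for type C. The last one returns from symbols to operators.

\emph{Step 1.} Let $Q$ be a symmetry of order $N$. Express its Weyl symbol through the kinetic momentum $\bm p$, and write it as $K+P+\dots$, where $K$ and $P$ are homogeneous in $\bm p$ of degrees $N$ and $N-1$. The symbol of $[Q,H]$ is $i$ times the Poisson bracket, plus terms with at least three momentum derivatives. Those terms have degree at most $N-1$, and so does the contribution of $V$. The degrees $N+1$ and $N$ thus give
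\begin{align}
\bm p\cdot\partial_{\bm r}K&=0,\label{det1}\\
\bm p\cdot\partial_{\bm r}P&=e\,\big[\bm p\times(\bm B+\bm B_{\rm ext})\big]\cdot\partial_{\bm p}K .\label{det2}
\end{align}
These equations are real, so we may treat real and imaginary parts separately and take $K$ real.

Equation (\ref{det1}) says that $K$ is a Killing tensor. On a connected open subset of Euclidean space every Killing tensor is a polynomial in $\bm p$ and $\bm r\times\bm p$ \cite{Thompson}. Hence $K$ is a polynomial, defined on the string as well, and at $|\bm p|=1$ it is a function on the space of lines.

For a segment with direction $\bm\omega$ which misses $\Gamma$, put
\begin{equation}
I_K=\int_{\rm segment}(\bm\omega\times\bm B)\cdot\partial_{\bm p}K(\bm r,\bm\omega)\,d\lambda .
\end{equation}
By Eq.~(\ref{det2}), $eI_K$ is the difference of the values of $P$ at the two ends, minus the smooth contribution of $\bm B_{\rm ext}$. So $K$ has the following property: \emph{as long as the ends of the segment stay off $\Gamma$, $I_K$ extends to a smooth function of the ends, even where the segment itself cuts $\Gamma$.} We call a homogeneous Killing tensor with this property \emph{admissible}. The admissible tensors of degree $N$ form a linear space. For even $N$ it contains $|\bm p|^N$, for which $I_K=0$.

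\emph{Step 2.} Fix a crossing, and extend $\Phi$ to phase space by $\Phi=\int\bm p\cdot\bm A_\chi(\bm r+\lambda\bm p)\,d\lambda$. For nearby lines with $\sigma\neq0$, integration by parts gives
\[
\partial_{\bm r}\Phi=\int\bm p\times\bm B_\chi\,d\lambda,\qquad \partial_{\bm p}\Phi=\int\lambda\,\bm p\times\bm B_\chi\,d\lambda ,
\]
where $\bm B_\chi=\nabla\times\bm A_\chi$. Differentiating $K(\bm r+\lambda\bm p,\bm p)=K(\bm r,\bm p)$ gives
\[
(\partial_{\bm p}K)(\bm r+\lambda\bm p,\bm p)=\partial_{\bm p}K(\bm r,\bm p)-\lambda\,\partial_{\bm r}K(\bm r,\bm p).
\]
Together these imply
\begin{equation}\label{whole}
\int_{-\infty}^{\infty}(\bm p\times\bm B_\chi)\cdot\partial_{\bm p}K\;d\lambda=\{\Phi,K\}.
\end{equation}

Split the line into a short segment around $\bm y(s_0)$ and two half-lines. Near the half-lines $\bm B_\chi$ is smooth and decays exponentially. Near the segment $\bm B-\bm B_\chi$ extends smoothly across the string. So the left side of Eq.~(\ref{whole}) differs from $I_K$ by a smooth function of the line.

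Let $K$ be admissible. Then $\{\Phi,K\}$ agrees for $\sigma\ne0$ with a smooth function, and by Eq.~(\ref{jump}) so does $\Theta(\sigma)\{\Psi,K\}$. A smooth function which is zero for $\sigma<0$ has zero Taylor series at $\sigma=0$. Therefore, at every crossing,
\begin{equation}\label{key}
\{K,\Psi\}=O(\ell^\infty).
\end{equation}

\emph{Step 3.} For type Y we insert Eq.~(\ref{psiY}). At fixed $s,u,\alpha$ the function $K$ is a polynomial in $\ell$. The bracket is thus entire in $\ell$, and Eq.~(\ref{key}) makes it vanish identically:
\[
\{K,s\}\cos m\xi+\{K,\xi\}\sin m\xi=0 .
\]
For $u\neq0$ the polynomial $\{K,s\}$ vanishes at the infinitely many zeros of the sine. Hence it is zero, and then so is $\{K,\xi\}$. By Eq.~(\ref{pb}) and continuity, for all $|u|<1$,
\[
K_u=0,\qquad \ell\,\frac{1+u^2}{(1-u^2)^2}\,K_s+\frac{u}{1-u^2}\,K_\alpha=0 .
\]
Since $K$ does not depend on $u$, setting $u=0$ gives $K_s=0$, and then $K_\alpha=0$. So $K$ is a polynomial in $\ell$ alone on an open set of lines, and by analyticity on all lines. Restoring the homogeneity,
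\begin{equation}\label{Kform}
K=\sum_kc_k\,[\bm n\cdot(\bm r\times\bm p)]^k\,|\bm p|^{N-k}.
\end{equation}
The terms have different degrees in $\bm r$, so each must be a polynomial. Only even $N-k\ge0$ can occur.

\emph{Step 4.} For type C we use the string and the monopole in turn.

Let $K\neq0$ be admissible. Its Taylor coefficients in $\sigma$ cannot all vanish at all crossings, for $K$ would then vanish on an open set of lines. So there is a least $k\geq0$ such that, near all crossings,
\begin{equation}\label{exp}
K=\kappa(s,u,\alpha)\,\ell^k+\kappa_1(s,u,\alpha)\,\ell^{k+1}+O(\ell^{k+2}),\qquad\kappa\not\equiv0 .
\end{equation}
Insert this and Eq.~(\ref{psiC}) into Eq.~(\ref{key}). The coefficient of $\ell^{k+1}$ gives $2c\,\partial_\alpha\kappa=0$. The coefficient of $\ell^{k+2}$ then gives
\begin{equation}
c'(u)\,\partial_s\kappa+2c(u)\,\partial_\alpha\kappa_1-k\,\kappa\,\partial_\alpha\beta=0 .
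\end{equation}
Averaging over $\alpha$ removes the last two terms. Since $m\ne0$, we have $c'(u)\neq0$ for $u\neq0$, and so $\partial_s\kappa=0$. We conclude that
\begin{equation}\label{kappa}
\kappa=\kappa(u)\quad\mbox{is the same function at every point of the string.}
\end{equation}
This function is real analytic for $|u|<1$, because it equals $(-\sqrt{1-\tau^2})^{-k}(\bm\nu\cdot\partial_{\bm r})^kK(\bm y,\bm\omega)/k!$ at $\tau=u$.

Next we let a segment pass close to the monopole. Take $\bm\omega\neq\pm\bm t(0)$, and $T$ so small that the segment $\lambda\bm\omega$, $|\lambda|\le T$, meets $\Gamma$ only at the origin. Shift it by $\bm b=\epsilon\bm v$, where $\bm v\perp\bm\omega$ is a unit vector not parallel to the projection of $\bm t(0)$. For small $\epsilon>0$ the distance of the segment from $\Gamma$ is at least a constant times $\epsilon$. The remainder in Eq.~(\ref{near}) therefore contributes $O(|\ln\epsilon|)$ to the integral. For the Coulomb term,
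\[
\bm\omega\times\bm B=\frac{g}{2\pi\epsilon}\,(\bm\omega\times\bm v)\,\frac{\epsilon^2}{2(\epsilon^2+\lambda^2)^{3/2}},
\]
and the last factor tends to $\delta(\lambda)$. Thus for every Killing tensor $K$, admissible or not,
\begin{equation}\label{pole}
I_K=\frac{g}{2\pi\epsilon}\Big[(\bm\omega\times\bm v)\cdot\partial_{\bm p}K(0,\bm\omega)+o(1)\Big].
\end{equation}

\emph{Suppose first that $\Gamma$ is not straight.} For admissible $K$ the integral (\ref{pole}) stays bounded, so $K(0,\bm\omega)$ is constant on the unit sphere. For odd $N$ the constant is zero. Subtracting a multiple of $|\bm p|^N$ if $N$ is even, we get an admissible $K$ which vanishes on every line through the monopole. We claim that this $K$ is zero.

If it is not, it has the expansion (\ref{exp}). Consider the chord from the monopole to $\bm y(s)$. It has $\bm\omega=\bm y/|\bm y|$ and
\[
u=u_0(s)=\frac{\bm t\cdot\bm y}{|\bm y|}=\frac{d|\bm y|}{ds}.
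\]
When $|u_0(s)|<1$ the chord is a crossing. Tilt it about the monopole by a small angle $\epsilon$ towards $\bm\nu$. The tilted line has $\sigma=\epsilon|\bm y|+O(\epsilon^2)\neq0$, and $K$ vanishes on it. Dividing Eq.~(\ref{exp}) by $\ell^k$ and letting $\epsilon\to0$, we obtain $\kappa(u_0(s))=0$.

Now $u_0$ is continuous and tends to 1 as $s\to0$. If it were always 1, we would have $|\bm y(s)|=s$ and the string would be straight. So its values fill an interval. The analytic function $\kappa$ vanishes on this interval, hence everywhere, which contradicts Eq.~(\ref{exp}). The only admissible tensors are therefore the multiples of $|\bm p|^N$ with $N$ even.

\emph{Suppose now that $\Gamma$ is straight.} We write $\ell$ also for the polynomial $\bm n\cdot(\bm r\times\bm p)$. The axial symmetry of $\bm A$ gives $(\bm p\times\bm B)\cdot\partial_{\bm p}\ell=-\bm p\cdot\nabla[\bm A\cdot(\bm n\times\bm r)]$. Hence, for any Killing tensor $K'$,
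\begin{equation}\label{leib}
I_{\ell^kK'}=\ell^kI_{K'}-k\,\ell^{k-1}K'\,\big[\bm A\cdot(\bm n\times\bm r)\big]_{\rm ends}.
\end{equation}
The last term is smooth. In particular $\ell^k|\bm p|^{N-k}$ is admissible for even $N-k\geq0$.

Let $K\ne0$ be admissible, with $k$ and $\kappa$ as in Eq.~(\ref{exp}). The polynomial $\ell$ is irreducible, so it divides any polynomial which vanishes on an open piece of the smooth real hypersurface $\ell=0$. Using this $k$ times we get $K=\ell^kK'$, where $K'$ is a Killing tensor and $k\le N$. By Eq.~(\ref{kappa}) and continuity in $s$, we have $K'(0,\bm\omega)=\kappa(\bm n\cdot\bm\omega)$.

On the shifted segments, $\ell^kI_{K'}$ is a smooth function of $\bm b$ by Eq.~(\ref{leib}). By Eq.~(\ref{pole}) it equals
\[
\frac{g}{2\pi}\,\frac{[\bm n\cdot(\bm b\times\bm\omega)]^k\;(\bm\omega\times\bm b)\cdot\partial_{\bm p}K'(0,\bm\omega)}{|\bm b|^2}+o(\epsilon^{k-1})
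\]
for all but two directions $\bm v$. By Taylor's theorem the fraction must be a polynomial in $\bm b$ (the zero polynomial if $k=0$). But on a plane $|\bm b|^2$ does not divide a nonzero product of real linear forms. Hence $\partial_{\bm p}K'(0,\bm\omega)$ is parallel to $\bm\omega$, and $\kappa$ is a nonzero constant. The substitution $\bm\omega\to-\bm\omega$ shows that $N-k$ is even.

The tensor $K-\kappa\,\ell^k|\bm p|^{N-k}$ is again admissible, and it is either zero or has a larger $k$. Since $k\le N$, finitely many subtractions bring us to Eq.~(\ref{Kform}).

\emph{Step 5.} We have now found the principal symbols in all cases. In case (a), subtracting a multiple of a power of $H$ from $Q$ leaves a symmetry of lower order. In the axially symmetric case of (b), $J$ commutes with $H$, and we subtract a polynomial in $H$ and $J$. Induction on the order proves (a) and (b).

For (c), we note two consequences of the form of the principal symbols. The symmetries of order at most $N$ span a space of dimension $O(N^2)$. Also, a product of nonzero symmetries is nonzero.

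Suppose that $L_+=L_1+iL_2\ne0$. Then the operators $L_+^aL_3^bH^d$, with integers $a,b,d\geq0$, are linearly independent. To see this, observe that different $a$ belong to different eigenvalues of $[L_3,\,\cdot\,]$. A linear relation would thus give $f(L_3,H)=0$ for some polynomial $f\neq0$. From $f(L_3,H)L_+=L_+f(L_3+1,H)$ we would get $f(L_3+1,H)=0$ as well. Taking differences repeatedly, we would reach a nonzero polynomial in $H$ alone which vanishes, and this is impossible.

The number of these independent operators with order at most $N$ grows at least as fast as $N^3$. This contradicts the bound $O(N^2)$. So $L_+=0$, and likewise $L_-=0$. Equation (\ref{su2}) then gives $L_3=0$, which completes the proof of Theorem 1.

\medskip
Equations (\ref{det1}) and (\ref{det2}) also hold for classical integrals polynomial in the momenta. Parts (a) and (b) are therefore true in classical mechanics too. In particular, the classical motion in the monopole field alone never has three independent polynomial integrals.

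Theorem 1 holds however small $m$ is, whereas at $m=0$ we have the operators (\ref{L}). Is this a physical discontinuity? To find out, take the field of Ref.~\cite{IJ}: type C, with $\Gamma$ the negative $z$-axis. Let $\bm A_{\rm ext}=0$, and let $V(r)$ be central, smooth for $r>0$, and bounded below by $-Z/r-{\rm const}$. Denote by $H_m$ the Friedrichs extension of $H$ from smooth functions with compact support off $\Gamma$.

A line has zero capacity, so for integer $2q$ the operator $H_0$ is the usual monopole Hamiltonian. Its bound states have the form $f(r)Y_{qj\mu}$, where $Y_{qj\mu}$ are the monopole harmonics, $j=|q|,|q|+1,\dots$, and $\mu$ is the eigenvalue of $L_z$ \cite{WY}.

\medskip
\underline{Theorem 2}

\begin{enumerate}
\item[(a)] For any $q$ and any sufficiently large fixed $C$, $\|(H_m+C)^{-1}-(H_0+C)^{-1}\|=O(m)$ as $m\to0$.
\item[(b)] Let $2q$ be a nonzero integer. Let $E$ be an eigenvalue of $H_0$ below the essential spectrum, whose eigenspace is a single multiplet with angular momentum $j$. For small $m$ it splits into the $2j+1$ distinct levels
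\begin{equation}\label{split}
E_\mu=E-\frac{q\,m^2}{2M}\left[1-\frac{q^2}{j(j+1)}\right]\mu\,\ln\frac1{mr_0}+O(m^2),\qquad\mu=-j,\dots,j,
\end{equation}
where $r_0$ is any fixed length.
\end{enumerate}

\underline{Proof}

By Eq.~(\ref{sol}), $\bm A'=\bm A-\bm A^D$ is azimuthal, with
\begin{equation}
eA'_\varphi=-q\rho\,U,\qquad U=\int_0^\infty\frac{w(mR)}{R^3}\,ds,\qquad w(x)=1-(1+x)e^{-x}.
\end{equation}
Since $w'=xe^{-x}<1/2$, we have $0\le w\le x/2$. Together with $\int ds/R^2\le\pi/\rho$ this gives the uniform bound
\begin{equation}\label{unif}
|eA'_\varphi|\le\frac{\pi}{2}|q|\,m .
\end{equation}
By the diamagnetic and Hardy inequalities, the form of $H_0+C$ controls the massless kinetic energy. Hence $H_m-H_0$, as a form, is bounded by $O(m)\,(H_0+C)$. This proves (a).

For (b) we use the fact that $L_z=-i\partial_\varphi+q$ commutes with every $H_m$. In the sector $L_z=\mu$, the massless operator $\rho D_\varphi$ is multiplication by $\mu-q\cos\theta$. So in this sector $H_m-H_0$ is the potential
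\begin{equation}\label{W}
W=-\frac{q}{M}\,(\mu-q\cos\theta)\,U+\frac{(eA'_\varphi)^2}{2M}.
\end{equation}
The last term is uniformly $O(m^2)$ by Eq.~(\ref{unif}).

The function $w(x)/x^3-\Theta(1-x)/(2x)$ is bounded by a constant times $(1+x)^{-3}$, and $R\ge|z+s|$. Therefore, uniformly in space,
\[
U=\frac{m^2}{2}\int_{s>0,\;R<1/m}\frac{ds}{R}+O(m^2).
\]
For $r<1/m$ the integral equals $\ln\big[(1+\sqrt{1-m^2\rho^2})/(m(r+z))\big]$. At every point it lies between 0 and $2\max\{0,\ln(2/m\rho)\}$. For small $m$ these two facts give
\begin{align}
0\le U&\le{\rm const}\cdot m^2\left(\ln\frac1{mr_0}+\frac{r_0}{\rho}\right),\label{U1}\\
\left|U-\frac{m^2}{2}\ln\frac1{mr_0}\right|&\le{\rm const}\cdot m^2\left(1+\left|\ln\frac r{r_0}\right|+|\ln\sin\theta|\right).\label{U2}
\end{align}
In the region $r\geq1/m$ we have used $m\rho\ge\sin\theta$ and $\ln(1/mr_0)\le\ln(r/r_0)$.

The two-dimensional Coulomb potential $1/\rho$ is form-bounded by $-\triangle$. By the diamagnetic inequality it is also form-bounded by $H_0+C$. So Eq.~(\ref{U1}) shows that $W$ has the relative form bound $\eta=O(m^2\ln(1/mr_0))$. In the sector $\mu$ the eigenvalue $E$ is simple and isolated. Regular perturbation theory for forms \cite{Kato} then gives $E_\mu=E+\langle W\rangle+O(\eta^2)$.

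The bracket on the right of Eq.~(\ref{U2}) has a finite expectation value. Indeed, $Y_{qj\mu}$ is bounded, Hardy's inequality controls small $r$, and eigenfunctions below the essential spectrum decay exponentially \cite{Agmon}. Consequently
\[
\langle W\rangle=-\frac{q\,m^2}{2M}\,\big(\mu-q\langle\cos\theta\rangle\big)\ln\frac1{mr_0}+O(m^2).
\]
Finally, $\bm r/r$ is a vector operator and $\bm L\cdot\bm r/r=q$. The projection theorem gives $\langle\cos\theta\rangle=q\mu/[j(j+1)]$, and Eq.~(\ref{split}) follows. The levels are distinct because $j(j+1)>q^2$. This proves Theorem 2.

\section{Conclusions}

The angular momentum which is lost when the photon acquires a mass cannot be recovered in a hidden form. It does not help to raise the order of the operators, to bend the string, to add a scalar potential or a smooth magnetic field, or to use the Yukawa--Dirac potential. In the monopole field alone, the conserved differential operators are generated by the energy and, for a straight string, the rotation about it. In particular, the angular momentum considered in Refs.~\cite{ES,DES} cannot be completed to a conserved algebra (\ref{su2}) of such operators, for any nonzero value of $eg$.

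The cause can be read off from the jump $\Psi$. In Maxwell's theory the phase of a trajectory jumps by the constant $eg$ as the trajectory sweeps through the string, and a constant commutes with everything. With a massive photon and constant flux the jump is $eg\,(1+m^2\sigma^2/2+\dots)$. Its first term is still invisible when $eg\in2\pi\mathbb Z$, which is the condition defended in Ref.~\cite{GH}. No quantization of $eg$ hides the second term, and it is this term which destroys the symmetries. The topological argument for quantization is thus compatible with the failure of the algebraic one.

For the field of Ref.~\cite{IJ} this failure involves no discontinuity in the spectrum. The Hamiltonian converges to Dirac's in the norm resolvent sense, and the multiplets reassemble according to Eq.~(\ref{split}). This supports the physical argument for continuity given in Ref.~\cite{IJ}, although the effect exceeds the estimate $m^2$ made there by a logarithm. The logarithm comes from the parts of the string lying between the size of the bound state and $1/m$. They produce an almost uniform field at the electron, which explains why the coefficient does not depend on $V$.

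Our results concern a spinless particle in a prescribed field, and Theorem 1 concerns differential operators. If the string is made dynamical, it carries angular momentum of its own, and nothing proved here forbids the conservation of the total. The inclusion of spin and the massless limit of scattering amplitudes are not treated here.

\begin{thebibliography}{99}
\bibitem{Dirac} P.~A.~M.~Dirac, Proc. R. Soc. London A {\bf 133}, 60 (1931).
\bibitem{LWP} M.~Fierz, Helv. Phys. Acta {\bf 17}, 27 (1944); H.~J.~Lipkin, W.~I.~Weisberger and M.~Peshkin, Ann. Phys. (N.Y.) {\bf 53}, 203 (1969).
\bibitem{IJ} A.~Yu.~Ignatiev and G.~C.~Joshi, Phys. Rev. D {\bf 53}, 984 (1996), hep-ph/9510427.
\bibitem{Nambu} Y.~Nambu, Phys. Rev. D {\bf 10}, 4262 (1974).
\bibitem{BRS} A.~P.~Balachandran, H.~Rupertsberger and J.~Schechter, Phys. Rev. D {\bf 11}, 2260 (1975).
\bibitem{GRWZ} M.~S.~Guimaraes, R.~Rougemont, C.~Wotzasek and C.~A.~D.~Zarro, Phys. Lett. B {\bf 723}, 422 (2013), arXiv:1209.3073.
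\bibitem{GH} A.~S.~Goldhaber and R.~Heras, ``Dirac quantization condition holds with nonzero photon mass'', arXiv:1710.03321.
\bibitem{ES} T.~J.~Evans and D.~Singleton, ``Magnetic charge and photon mass: physical string singularities, Dirac condition, and magnetic confinement'', arXiv:1708.06229.
\bibitem{DES} M.~Dunia, T.~J.~Evans and D.~Singleton, ``Comment on `Massive electrodynamics and the magnetic monopoles'\,'', arXiv:2105.03412.
\bibitem{MSW} A.~Marchesiello, L.~\v{S}nobl and P.~Winternitz, ``Three-dimensional superintegrable systems in a static electromagnetic field'', arXiv:1507.04632.
\bibitem{MICZ} D.~Zwanziger, Phys. Rev. {\bf 176}, 1480 (1968); H.~V.~McIntosh and A.~Cisneros, J. Math. Phys. {\bf 11}, 896 (1970).
\bibitem{MV} I.~Marquette and L.~Vinet, ``Symmetry algebra of a charged harmonic oscillator in the field of the Dirac magnetic monopole'', arXiv:2610.25408.
\bibitem{MS} A.~Marchesiello and L.~\v{S}nobl, ``An infinite family of maximally superintegrable systems in a magnetic field with higher order integrals'', arXiv:1804.03039.
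\bibitem{Kozlov} V.~V.~Kozlov, {\em Symmetries, Topology and Resonances in Hamiltonian Mechanics} (Springer, Berlin, 1996).
\bibitem{Taniguchi} K.~Taniguchi, ``On the symmetry of commuting differential operators with singularities along hyperplanes'', Int. Math. Res. Not. {\bf 2004}, 1845.
\bibitem{Thompson} G.~Thompson, J. Math. Phys. {\bf 27}, 2693 (1986).
\bibitem{WY} T.~T.~Wu and C.~N.~Yang, Nucl. Phys. B {\bf 107}, 365 (1976).
\bibitem{Kato} T.~Kato, {\em Perturbation Theory for Linear Operators}, 2nd ed. (Springer, Berlin, 1976), Chap.~VII, \S4.
\bibitem{Agmon} S.~Agmon, {\em Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, Princeton, 1982).
\end{thebibliography}

\end{document}
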